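\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\mb}{\overline m}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\begin{center}
\begin{Large}
{\bf Like-sign dilepton signals at hadron colliders\\[1mm]
from any number of heavy neutrinos}
\end{Large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how large the resonant signal $pp\to\ell^\pm\ell^\pm jj$ can be when the Standard Model is extended with $n$ neutrino singlets of arbitrary masses, mixings and phases. Unitarity and analyticity bound the rate by the $n$-th root of the radiative light neutrino mass, evaluated without cancellations between loop momenta. An explicit chain of singlets reaches this bound within a factor of 7, independently of $n$. Previously only estimates for particular textures with two or three interfering states were available. In the chain a symmetry protects the light mass to all loop orders. Five singlets give at least 90\% of the signal of a single Majorana neutrino, for masses from $M_W$ to 1~TeV and any single-flavour mixing allowed by precision data, while contributing at most 0.03~eV to the light masses. At 1~TeV this is ten times the largest technically natural signal obtained before from interfering singlets, and it exceeds our upper bound for three singlets. As a by-product, we show that at fixed total mixing interference cannot raise the charge-averaged, same-flavour signal above that of a single Majorana neutrino.
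\end{abstract}

\section{Introduction}

Two like-sign leptons and two jets are the classic hadron collider signature of a heavy Majorana neutrino $N$ \cite{KS83}. Del Aguila, Aguilar-Saavedra and Pittau \cite{AAP} studied this final state with realistic backgrounds. They found that LHC could discover a singlet with mixing $V_{\mu N}=0.098$ up to a mass of 200~GeV, and a 150~GeV singlet for $|V_{\mu N}|\geq0.054$. Trilepton channels were added later \cite{AA}, and the experiments now set limits up to masses beyond 1~TeV \cite{exp}.

The signal in Ref.~\cite{AAP}, as in most like-sign searches, is that of one Majorana state which interferes with no other. Such a state alone would give the light neutrinos a mass $|V_{\mu N}|^2m_N\sim1$~GeV. A radiatively stable cancellation by other singlets requires approximate lepton number conservation \cite{KerS,MPW}, which tends to remove the signal too. The discovery reach therefore depends on how much lepton number violation (LNV) can survive once the light masses are kept small.

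For a pseudo-Dirac pair, LNV survives if the mass splitting exceeds the width \cite{BLP,AHN,FMN}. The closest work to ours is by Drewes, Klari\'c and Klose \cite{DKK}. For a pair of mass $M$, they estimated that radiative stability allows at least half of the Majorana rate only for squared mixings below $0.1\,(M/\mathrm{GeV})^{-3/2}$. They also found a texture with three degenerate singlets for which this becomes $0.4~\mathrm{GeV}/M$, for $M$ up to 1~TeV, and left general degeneracies of more than two states outside their conclusions. More recently it has been proposed that two singlets with very different masses can give large LNV, with a texture for which the tree-level light mass vanishes \cite{HIRS}. To our knowledge, no bound valid for an arbitrary singlet spectrum has been derived.

Here we derive such a bound and show that it can be reached. Let $S$ be the signal strength, normalised so that $S=|V_{\ell N}|^2$ for the neutrino of Ref.~\cite{AAP}. For $n\geq2$ singlets with total squared mixing at most $\Omega$, the largest signal in a narrow window around the mass $M$ satisfies
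\begin{equation}
\min\{\Omega/2,\,s_n\}\leq S_{\max}\leq\min\{\Omega,\,6.8\,s_n\}\,,
\qquad
s_n=\frac{M}{\gamma}\left(\frac{\gamma\,\mb}{2cM^2}\right)^{1/n}.
\label{main}
\end{equation}
Here $\gamma$ is the heavy neutrino width per unit squared mixing, $c$ is an explicit loop factor, and $\mb$ is the tolerated size of the radiative light mass. These are defined in Eqs.~(\ref{gamma}), (\ref{cdef}) and (\ref{mbar}). Our improvement concerns the signal. We perform no simulation and claim no better experimental sensitivity; existing limits and projections apply to $S$ as they stand.

Section~\ref{s2} sets out the model and the light mass constraint, and section~\ref{s3} gives the cross section for interfering singlets. In section~\ref{s4} we obtain the two upper limits in Eq.~(\ref{main}) and the model which gives the lower one. Numerical values are collected in section~\ref{s5} and conclusions in section~\ref{s6}. The longer derivations are in two appendices.

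\section{Heavy neutrino interactions and light masses}
\label{s2}

We add to the Standard Model (SM) $n$ left-handed singlets $\chi_a$ and no other fields,
\begin{equation}
-\mathcal L=y_{\ell a}\,(L_\ell\phi)\,\chi_a+\tfrac12\mathcal M_{ab}\,\chi_a\chi_b+\mathrm{H.c.}\,,
\label{lag}
\end{equation}
where $L_\ell$ and $\phi$ are the lepton and Higgs doublets. The heavy eigenstates $N_j$ have masses $m_j>0$ and small charged current mixings $V_{\ell j}$, which we collect in flavour vectors $V_j$. A global fit \cite{fit} constrains $\Omega_{\ell\ell}=\sum_j|V_{\ell j}|^2$ at 95\% confidence level,
\begin{equation}
\Omega_{ee}\leq2.8\times10^{-3}\,,\quad
\Omega_{\mu\mu}\leq2.8\times10^{-4}\,,\quad
\Omega_{\tau\tau}\leq1.8\times10^{-3}\,.
\label{prec}
\end{equation}
Charged lepton masses are neglected. An isolated Majorana neutrino of mass $E$ has width $\gamma(E)\sum_\ell|V_{\ell N}|^2$, where \cite{Pil}
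\begin{equation}
\gamma(E)=\frac{g^2E^3}{64\pi M_W^2}
\left[2(1-x_W)^2(1+2x_W)+(1-x_Z)^2(1+2x_Z)+(1-x_H)^2\right].
\label{gamma}
\end{equation}
Here $x_B=M_B^2/E^2$, and closed channels are omitted. Near and below $M_W$ one must use the three-body width instead. The derivations do not depend on the form of $\gamma$.

All LNV effects that we need are contained in the $3\times3$ matrix
\begin{equation}
F(s)=\sum_{j=1}^n V_jV_j^T\,\frac{m_j^3}{s-m_j^2}\,.
\label{F}
\end{equation}
The tree-level light mass matrix is $F(0)$. The known $Z$ and Higgs loop correction \cite{Pil,GL} is
\begin{equation}
\frac{g^2}{64\pi^2M_W^2}\sum_jV_jV_j^Tm_j^3
\left[3M_Z^2\frac{\ln(m_j^2/M_Z^2)}{m_j^2-M_Z^2}
+M_H^2\frac{\ln(m_j^2/M_H^2)}{m_j^2-M_H^2}\right].
\end{equation}
Using $\int_0^\infty dQ^2/[(Q^2+a)(Q^2+b)]=\ln(a/b)/(a-b)$, the sum of both terms is
\begin{align}
m_\nu&=F(0)-\int_0^\infty dQ^2\,w(Q^2)\,F(-Q^2)\,,\label{mnu}\\
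w(Q^2)&=\frac{g^2}{64\pi^2M_W^2}\left[\frac{3M_Z^2}{Q^2+M_Z^2}+\frac{M_H^2}{Q^2+M_H^2}\right].
\notag
\end{align}
The weight satisfies $0<w\leq\kappa/Q^2$, with
\begin{equation}
\kappa=\frac{g^2(3M_Z^2+M_H^2)}{64\pi^2M_W^2}=4.24\times10^{-3}\,.
\end{equation}

The observed $m_\nu$ alone cannot restrict the signal, because the two terms in Eq.~(\ref{mnu}) can be tuned against each other. We therefore introduce
\begin{equation}
\mb=\int_0^\infty dQ^2\,w(Q^2)\,\|F(-Q^2)\|\,,
\label{mbar}
\end{equation}
where $\|\cdot\|$ is the largest singular value. This is the size of the loop term when all loop momenta add in phase. Any cancellation among singlets which holds at each momentum, such as one due to lepton number, reduces $\mb$ as well. A model with $\mb\gg\|m_\nu\|$ needs instead a cancellation between loop orders or between momentum regions, to a relative precision $\|m_\nu\|/\mb$. The condition $\mb\lesssim0.1$~eV is thus a quantitative version of the radiative stability required in Refs.~\cite{KerS,MPW,DKK}, and it is what we mean by a natural model. Our inequalities hold for any value of $\mb$.

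\section{Heavy neutrino production with interference}
\label{s3}

As in Ref.~\cite{AAP} we keep the resonant diagrams for $q\bar q'\to\ell N\to\ell\ell'W$ and assume prompt decays. The widths are small compared with the masses, so we neglect the interference between the two assignments of identical leptons. We make no assumption on the ratio of widths to mass splittings. The self-energy must then be resummed as a matrix \cite{BLP}.\footnote{We use ordinary $S$-matrix cross sections. The additional wave-packet damping advocated in Ref.~\cite{AHO} is not included in our upper bounds, and our construction does not rely on it.}

The singlets couple to the SM only through the operators $L_\ell\phi$. Consider the rest frame of the exchanged neutrino, with invariant mass $E$ and fixed spin projection. These operators and their conjugates define six channels $\alpha=\ell,\bar\ell$. Tree-level exchange between them gives the Hermitian matrix
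\begin{equation}
k(E)=\frac{\gamma(E)}{2E^2}
\begin{pmatrix}A&F(E^2)\\F(E^2)^\dagger&A^T\end{pmatrix},
\qquad
A=\sum_jV_jV_j^\dagger\frac{E\,m_j^2}{E^2-m_j^2}\,.
\label{k}
\end{equation}
The SM two-point function of $L_\ell\phi$ is the same in all six channels and does not mix them. Its light neutrino pole is already accounted for in $V_j$ and $m_j$. Its dispersive loop part is absorbed in the singlet kinetic terms at the centre of the mass window, and we neglect its variation across the window. The normalisation of $k$ is chosen so that each insertion of the absorptive part gives a factor $-i$. The Dyson series then sums to $k(1+ik)^{-1}$, and
\begin{equation}
U(E)=1-2ik(1+ik)^{-1}=2(1+ik)^{-1}-1
\label{U}
\end{equation}
is unitary. Its two off-diagonal $3\times3$ blocks, which we call $U^\pm$, give the $\ell^\pm\ell'^\pm$ amplitudes.

For a narrow window $I$ around $M$ we define
\begin{equation}
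S^\pm=\int_I dE\,\frac{2\,|U^\pm_{\ell\ell}(E)|^2}{\pi\gamma(E)}\,.
\label{Sdef}
\end{equation}
For one neutrino coupled to one flavour, $|U^\pm_{\ell\ell}|^2$ is a Breit--Wigner curve of height one and width $\gamma|V_{\ell N}|^2$, so that $S^\pm=|V_{\ell N}|^2$. The $\Delta L=2$ propagator has a single spinor structure. Hence, at fixed $E$, all kinematical distributions are those of a single Majorana neutrino, and
\begin{equation}
\sigma(pp\to\ell^\pm\ell^\pm jj)=\sigma_0^\pm(M)\,S^\pm\,,\qquad
S\equiv\frac{\sigma_0^+S^++\sigma_0^-S^-}{\sigma_0^++\sigma_0^-}\,.
\end{equation}
Here $\sigma_0^\pm$ are the single-neutrino cross sections per unit $|V_{\ell N}|^2$, after any cuts. A limit on $|V_{\ell N}|^2$ from this final state is therefore a limit on $S$.

For a group of singlets with $|m_j-M|\ll M$, Eq.~(\ref{U}) takes a familiar form. Define the vectors $(u_\ell)_j=V_{\ell j}^*$ and $u_{\bar\ell}=u_\ell^*$, and let $h=\mathrm{diag}(m_j)$. Then $k_{\alpha\beta}=(\gamma/4)\,u_\alpha^\dagger(E-h)^{-1}u_\beta$ near the poles, and
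\begin{equation}
U_{\alpha\beta}=\delta_{\alpha\beta}-\frac{i\gamma}{2}\,u_\alpha^\dagger(E-H)^{-1}u_\beta\,,
\quad H=h-\frac i2G\,,\quad G=\frac\gamma2\sum_\alpha u_\alpha u_\alpha^\dagger\,.
\label{H}
\end{equation}
If the window contains the resonances, Parseval's identity shows that $S^\pm$ are the entries $p_{\ell\bar\ell}$ and $p_{\bar\ell\ell}$ of
\begin{equation}
p_{\alpha\beta}=\gamma\int_0^\infty dt\,\big|u_\alpha^\dagger e^{-iHt}u_\beta\big|^2\,.
\label{p}
\end{equation}
The entries $p_{\ell\ell}$ and $p_{\bar\ell\bar\ell}$ give the opposite-sign rates. Any undamped mode is orthogonal to all $u_\alpha$ and drops out.

\section{Di-lepton signals at LHC}
\label{s4}

\subsection{$\ell^\pm\ell^\pm jj$ production at fixed mixing}
\label{s41}

We first ask whether constructive interference can improve on the signal of Ref.~\cite{AAP}. For $\psi(t)=e^{-iHt}u_\beta$ we have $d\|\psi\|^2/dt=-\psi^\dagger G\psi$, which implies $\sum_\alpha p_{\alpha\beta}=2\|u_\beta\|^2$. Since $G$ is real, $H$ is symmetric and $p_{\ell\ell}=p_{\bar\ell\bar\ell}$. Thus
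\begin{equation}
p_{\ell\ell}+S^\pm\leq2\Omega_{\ell\ell}\,.
\label{sum}
\end{equation}
Next let $B=u_\ell u_\ell^\dagger-u_{\bar\ell}u_{\bar\ell}^\dagger$ and $\rho=\int_0^\infty dt\,e^{-iHt}Be^{iH^\dagger t}$. Integrating the time derivative of the integrand gives
\begin{equation}
B=i[h,\rho]+\tfrac12\{G,\rho\}\,,\qquad\text{hence}\qquad
\Tr B\rho=\Tr G\rho^2\geq0\,.
\label{lyap}
\end{equation}
On the other hand, $\gamma\,\Tr B\rho=2p_{\ell\ell}-S^+-S^-$. Together with Eq.~(\ref{sum}) this yields
\begin{equation}
3S^++S^-\leq4\Omega_{\ell\ell}\,,\qquad S^++3S^-\leq4\Omega_{\ell\ell}\,.
\end{equation}
A convex combination of these two inequalities gives
\begin{equation}
S\leq\Omega_{\ell\ell}
\label{b1}
\end{equation}
whenever $1/3\leq\sigma_0^+/\sigma_0^-\leq3$, which we assume in Eq.~(\ref{main}). If the singlets couple to one flavour only, this assumption is unnecessary, because $U$ reduces to a $2\times2$ unitary matrix and $S^+=S^-$. The single Majorana neutrino is thus the most favourable case for any $n$ and any CP phases.

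\subsection{$\ell^\pm\ell^\pm jj$ production at fixed light neutrino mass}
\label{s42}

The light mass involves $F$ at spacelike momenta, and the signal involves $F$ near its poles. We connect the two in three steps, starting from Eq.~(\ref{U}) and without assuming any degeneracy.

First, split $k=k_0+k_1$ into its block-diagonal and off-diagonal parts, and let $U_0$ be the matrix obtained from $k_0$. Then $U_0$ is block-diagonal and
\begin{equation}
U-U_0=-2i\,(1+ik)^{-1}\,k_1\,(1+ik_0)^{-1}\,.
\end{equation}
Both inverses have norm at most one, since $k$ and $k_0$ are Hermitian. Using also the unitarity of $U$,
\begin{equation}
\|U^\pm(E)\|\leq\min\left\{1,\ \frac{\gamma(E)}{E^2}\,\|F(E^2)\|\right\}.
\label{step1}
\end{equation}

Second, the only singularities of $F$ are its $n$ poles. We show in appendix~\ref{aA} that this implies, for all $E>0$,
\begin{gather}
\|F(E^2)\|\leq\frac{\mb}{c(E)}\prod_{j=1}^n\frac{E+m_j}{|E-m_j|}\,,
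\label{step2}\\
c(E)=\frac{g^2E^2}{16\pi M_W^2}\left[\frac{3M_Z^2}{(E+M_Z)^2}+\frac{M_H^2}{(E+M_H)^2}\right].
\label{cdef}
\end{gather}

Third, a product of $n$ pole factors can be large only on a short set of energies, wherever the poles lie. Let the window be $|E-M|/(E+M)\leq\delta$ and define
\begin{equation}
\epsilon(E)=\frac{\gamma(E)\,\mb}{2c(E)E^2}\,.
\end{equation}
Integrating Eqs.~(\ref{step1}) and (\ref{step2}) as in appendix~\ref{aA}, we obtain
\begin{equation}
S^\pm\leq\frac{32\,n}{\pi(2n-1)}\,\frac{1+\delta}{(1-\delta)^2}\,
\frac{M}{\gamma_{\min}}\,\epsilon_{\max}^{1/n}\,,
\label{b2}
\end{equation}
with the extrema taken over the window. For a narrow window and $n\geq2$ the right-hand side is at most $(64/3\pi)\,s_n<6.8\,s_n$. This completes the upper limit in Eq.~(\ref{main}). It holds for arbitrary masses, flavour structure and phases.

Singlets far from the window do not help. Any of them may be left out of the count $n$ if $\epsilon(E)$ is multiplied by its factor $(E+m_j)/|E-m_j|$, which tends to one for $m_j\gg M$ or $m_j\ll M$. The exponent is therefore set by the number of nearly degenerate states. This is also seen from the residue of Eq.~(\ref{step2}) at a non-degenerate pole,
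\begin{equation}
\sum_\ell|V_{\ell j}|^2\leq\frac{4\,\mb}{c(m_j)\,m_j}\prod_{i\neq j}\frac{m_j+m_i}{|m_j-m_i|}\,.
\label{res}
\end{equation}

\subsection{$\ell^\pm\ell^\pm jj$ production from a chain of singlets}
\label{s43}

We now show that these limits can be approached. For $n\geq2$ and one flavour $\ell$, take
\begin{equation}
-\mathcal L=y\,(L_\ell\phi)\,\chi_1+\frac M2\sum_{a=1}^n\chi_a\chi_{n+1-a}
+\frac\mu2\sum_{a=1}^{n-1}\chi_a\chi_{n-a}+\mathrm{H.c.}\,,
\label{chain}
\end{equation}
with positive parameters. The total mixing is $\Omega=m_D^2/M^2$, where $m_D=y\langle\phi\rangle$. The case $n=2$ is the known texture with a purely radiative light mass \cite{Pil,FMN}, and $n=3$ is the example of Ref.~\cite{DKK} in another basis. Chains of singlets have been used to suppress neutrino masses in clockwork models \cite{clock}, and a degenerate intermediate state to speed up neutron--antineutron conversion \cite{Ber}. The property we exploit is that each further link reduces the light mass without reducing the resonant signal.

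Assign a $U(1)$ charge $a-(n+1)/2$ to $\chi_a$ and $(n-1)/2$ to the SM leptons. This symmetry is broken only by $\mu$, and by one unit. The operator $(L_\ell\phi)^2$ has charge $n-1$, so its coefficient carries at least $n-1$ powers of $\mu$ at every loop order. No width can compensate these powers. At zero external momentum all loop integrals are Euclidean, and there the singlet propagators have a regular expansion in $\mu/M$.

The texture is also stable. Only $\chi_1$ interacts, so renormalisation rescales the terms which contain it and preserves the zeros. The near degeneracy is protected by the $O(n)$ symmetry recovered for $y=\mu=0$, as in Ref.~\cite{PU}.

In appendix~\ref{aB} we find, to leading order in $\Omega$ and for any $\mu$,
\begin{equation}
F_{\ell\ell}(s)=\Omega M\,\frac{s\,(\mu M)^{n-1}}{\prod_j(s-m_j^2)}\,.
\label{Fchain}
\end{equation}
The tree-level mass vanishes. Moreover $F_{\ell\ell}(-Q^2)$ has a fixed sign, so there is no cancellation in the loop and
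\begin{equation}
|m_\nu|=\mb\leq\frac{\kappa\,\Omega M}{n-1}\left(\frac\mu M\right)^{n-1}.
\label{mchain}
\end{equation}

On resonance the situation is different. For $\mu\ll M$, Eq.~(\ref{H}) describes a particle hopping along $n$ sites with amplitude $\mu/2$. It decays to a lepton at one end and to an antilepton at the other. The two end sites have a width and a mass shift
\begin{equation}
\Gamma=\gamma\Omega/2\,,\qquad\Delta=\Omega M/2\,.
\end{equation}
We solve this problem in appendix~\ref{aB}. To leading order in $\Omega$ and $\mu/M$,
\begin{equation}
S^+=S^-\geq\Omega\,\frac{\mu^2}{\mu^2+\Gamma^2+4\Delta^2}\,,
\label{Schain}
\end{equation}
with equality for $\Delta=0$. The right-hand side does not depend on $n$. For $\Delta=0$ the ratio of like-sign to opposite-sign events is $\mu^2/(\mu^2+2\Gamma^2)$ for every $n$, the same as for a pseudo-Dirac pair with splitting $\mu$ \cite{AHN}. The light mass, however, is smaller by a factor of order $(\mu/M)^{n-2}$. Two choices of parameters are of interest:
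\begin{itemize}
\item[(a)] Take Eq.~(\ref{chain}) as it stands, with $\mu=3\sqrt{\Gamma^2+4\Delta^2}$. Then
\begin{equation}
S\geq0.9\,\Omega\,,\qquad
|m_\nu|\leq\frac{\kappa\,\Omega M}{n-1}\left(3\Omega\sqrt{1+\frac{\gamma^2}{4M^2}}\right)^{n-1}.
\label{caseA}
\end{equation}
This nearly saturates Eq.~(\ref{b1}), and no parameters are adjusted against each other.

\item[(b)] Lower the $\chi_1\chi_n$ mass by $\Omega M/2$, so that $\Delta=0$, and take $\mu=\Gamma$. This respects the $U(1)$ and changes Eq.~(\ref{mchain}) only at relative order $\Omega$. It is an adjustment of the heavy spectrum, in which the shift must be matched to a relative precision $\gamma/M$. This is 2\% at 150~GeV and of order one at 1~TeV. Now $S=\Omega/2$, and Eq.~(\ref{mchain}) reads
\begin{equation*}
|m_\nu|\leq\frac{2\kappa M^2}{(n-1)\gamma}\left(\frac{\gamma S}{M}\right)^n .
\end{equation*}
For a given tolerance $\mb$, the chain thus provides any signal up to
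\begin{equation}
S=\left[(n-1)\,\frac c\kappa\right]^{1/n}s_n\,,
\label{caseB}
\end{equation}
as long as the mixing $2S$ is allowed.
\end{itemize}
Since $c/\kappa\geq4\pi M^2/(M+M_H)^2>1$ for $M\geq50$~GeV, case (b) proves the lower limit in Eq.~(\ref{main}) in this mass range, for a window wide enough to contain the resonances. The upper and lower limits differ by less than a factor of 7. In particular, the exponent $1/n$ cannot be improved.

The chain generates only one entry of $m_\nu$. The rest of the observed matrix can be supplied by ordinary seesaw singlets much heavier than $M$. They have squared mixings of order $m_\nu/m_j$ and do not affect the signal.

\section{Estimates for LHC}
\label{s5}

We evaluate these formulae with $M_W=80.38$~GeV, $M_Z=91.19$~GeV, $M_H=125.2$~GeV and $g^2/M_W^2=4\sqrt2\,G_F$. For $M=150$~GeV we have $\gamma=2.64$~GeV and $c=0.0188$. For $M=1$~TeV we have $\gamma=1.30$~TeV and $c=0.0438$. With $\mb=0.1$~eV these give $\epsilon=3.1\times10^{-13}$ and $1.5\times10^{-12}$, respectively. The resulting signal strengths are shown in Table~\ref{t1}.

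\begin{table}[htb]
\begin{center}
\small
\begin{tabular}{ccccccc}
&\multicolumn{3}{c}{$M=150$ GeV}&\multicolumn{3}{c}{$M=1$ TeV}\\
$n$&Upper limit&Chain&Ref.~\cite{DKK}&Upper limit&Chain&Ref.~\cite{DKK}\\
\hline
1&$1.8\times10^{-10}$&--&--&$1.2\times10^{-11}$&--&--\\
2&$2.2\times10^{-4}$&$6.7\times10^{-5}$&$3\times10^{-5}$&$6.4\times10^{-6}$&$3.0\times10^{-6}$&$2\times10^{-6}$\\
3&$2.4\times10^{-2}$&$8.0\times10^{-3}$&$1\times10^{-3}$&$5.4\times10^{-4}$&$2.4\times10^{-4}$&$2\times10^{-4}$\\
4&$*$&$*$&--&$4.9\times10^{-3}$&$2.0\times10^{-3}$&--\\
5&$*$&$*$&--&$1.9\times10^{-2}$&$7.0\times10^{-3}$&--
\end{tabular}
\caption{Signal strength $S$ for $\mb=0.1$~eV, before imposing Eq.~(\ref{prec}). We give the limit in Eq.~(\ref{b2}) for a narrow window and the value in Eq.~(\ref{caseB}). The order-of-magnitude estimates of Ref.~\cite{DKK} are converted with $S=\Omega/2$ and do not include the adjustment $\Delta=0$. Asterisks mark values far above any allowed mixing.}
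\label{t1}
\end{center}
\end{table}

The upper limit turns an observed rate into a lower bound on the number of singlets. The discovery threshold of Ref.~\cite{AAP} at 150~GeV is $S=2.9\times10^{-3}$. A narrow peak of this size needs at least three singlets, since with two it would imply $\mb\geq18$~eV for any texture. A signal $S=10^{-3}$ at 1~TeV needs at least four.

The mass matrix of Ref.~\cite{HIRS} is Eq.~(\ref{chain}) with $n=2$ and large $\mu$. If the only interactions are those in Eq.~(\ref{lag}), its one-loop light mass has modulus $\mb$. For $m_1=150$~GeV, $m_2\geq2m_1$ and $\mb\leq0.1$~eV, Eq.~(\ref{res}) gives $|V_{\ell1}|^2\leq4.3\times10^{-10}$. An observable signal from such a spectrum requires that this loop be cancelled by another contribution.

\begin{table}[htb]
\begin{center}
\begin{tabular}{ccccc}
$M$ (GeV)&$\Omega$&$n$&$\mu$ (GeV)&Bound on $|m_\nu|$ (eV)\\
\hline
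150&$9.6\times10^{-3}$&6&4.3&0.025\\
200&$9.6\times10^{-3}$&6&5.8&0.033\\
150&$2.8\times10^{-4}$&4&0.13&$4\times10^{-5}$\\
150&$2.8\times10^{-3}$&5&1.3&0.003\\
1000&$2.8\times10^{-3}$&5&10&0.030
\end{tabular}
\caption{Chains with $S\geq0.9\,\Omega$ and no adjustment of the spectrum, from Eq.~(\ref{caseA}). The first two rows use the mixing of Ref.~\cite{AAP}, which is now excluded by Eq.~(\ref{prec}). The others use the present limits for muons and electrons.}
\label{t2}
\end{center}
\end{table}

Examples of case (a) are given in Table~\ref{t2}. Six singlets reproduce at least 90\% of the reference signals of Ref.~\cite{AAP}, with a light mass more than ten orders of magnitude below that induced by a single state. The mass bound in Eq.~(\ref{caseA}) grows with $M$ and $\Omega$. The last row therefore shows that five singlets suffice for all $M_W\leq M\leq1$~TeV and all mixings in Eq.~(\ref{prec}). At 1~TeV they give $S\geq2.5\times10^{-3}$ in the electron channel. This is more than ten times the estimate in Ref.~\cite{DKK}, and more than four times our upper limit for three singlets.

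For the $e^\pm e^\pm jj$ channel, Ref.~\cite{AAP} had to assume a further cancellation in neutrinoless double beta decay, quoting the limit $|\sum_jV_{ej}^2/m_j|<5\times10^{-8}$~GeV$^{-1}$. In the chain this cancellation is automatic. From Eqs.~(\ref{F}) and (\ref{Fchain}),
\begin{equation}
\Big|\sum_j\frac{V_{ej}^2}{m_j}\Big|=|F_{ee}'(0)|=\frac\Omega M\left(\frac\mu M\right)^{n-1}.
\end{equation}
For $n=5$ this is below $4\times10^{-13}$~GeV$^{-1}$ throughout the range just considered. The same factor $(\mu/M)^{n-1}$ suppresses the amplitude for $W^\pm W^\pm\to\ell^\pm\ell^\pm$, in which the neutrino is spacelike. The chain thus predicts a like-sign resonance with no counterpart in vector boson scattering.

\section{Conclusions}
\label{s6}

We have extended the like-sign dilepton signal of Ref.~\cite{AAP} from one isolated Majorana neutrino to any number of interfering singlets, and have included the constraint from light neutrino masses. The largest possible rate is given by Eq.~(\ref{main}) within a factor of 7. It is limited by the total mixing and by the $n$-th root of the radiative light mass. The estimates known for two and three singlets are the first cases of this law, which now applies to every texture.

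For two singlets the light mass remains a severe restriction above the electroweak scale. For five it no longer restricts the signal below 1~TeV, and the rate assumed in like-sign searches can be obtained to within 10\% in a technically natural model with singlets only. If such a signal is observed, Eq.~(\ref{b2}) gives the minimum number of singlets behind it, or else the minimum amount of cancellation in the light masses. We have not determined the exact constant in Eq.~(\ref{main}), and the bounds do not apply if the singlets have additional interactions.

\appendix
\section{Evaluation of the upper limit}
\label{aA}

To prove Eq.~(\ref{step2}) we remove the poles with Blaschke factors, as is customary in dispersive bounds on form factors \cite{BGL}. Let $a,b$ be unit vectors in flavour space, let $m$ be $M_Z$ or $M_H$, and define
\begin{equation}
f(\zeta)=a^\dagger F(\zeta^2)\,b\;\frac{\zeta}{(\zeta+m)^2}\,\prod_{j=1}^n\frac{\zeta-m_j}{\zeta+m_j}\,.
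\end{equation}
This rational function has no poles for $\mathrm{Re}\,\zeta\geq0$ and is $O(\zeta^{-3})$ at infinity. Closing the contour to the right gives $\int dQ\,f(iQ)=0$. Together with Cauchy's formula, this gives for $E>0$
\begin{equation}
f(E)=\int_{-\infty}^\infty\frac{dQ}{2\pi}\,f(iQ)\left[\frac1{E-iQ}-\frac1{2E}\right]
=\frac1{4\pi E}\int_{-\infty}^\infty dQ\,f(iQ)\,\frac{E+iQ}{E-iQ}\,.
\end{equation}
The last fraction and the Blaschke factors have modulus one on the imaginary axis. Taking absolute values and maximising over $a$ and $b$,
\begin{equation}
\frac{4\pi E^2}{(E+m)^2}\,\|F(E^2)\|\prod_j\frac{|E-m_j|}{E+m_j}
\leq\int_0^\infty dQ^2\,\frac{\|F(-Q^2)\|}{Q^2+m^2}\,.
\end{equation}
We add the inequalities for $m=M_Z$ and $m=M_H$ with the coefficients appearing in $w$. The right-hand side becomes $\mb$, and the result is Eq.~(\ref{step2}).

For the energy integral, set $z=(E-M)/(E+M)$ and $z_j=(m_j-M)/(m_j+M)$. Since $|z_j|<1$, in the window $|z|\leq\delta$ we have
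\begin{equation}
\frac{|E-m_j|}{E+m_j}=\frac{|z-z_j|}{1-zz_j}\geq\frac{|z-z_j|}{1+\delta}\,,\qquad
\frac{dE}{dz}=\frac{2M}{(1-z)^2}\leq\frac{2M}{(1-\delta)^2}\,.
\end{equation}
Equations~(\ref{step1}) and (\ref{step2}) then give
\begin{equation}
\|U^\pm\|\leq\min\left\{1,\frac{2\lambda^n}{|P(z)|}\right\},\quad
P(z)=\prod_j(z-z_j)\,,\quad\lambda=(1+\delta)\,\epsilon_{\max}^{1/n}\,.
\end{equation}
A theorem of P\'olya \cite{Pol} states that, for a monic polynomial $P$ of degree $n\geq1$ with real roots, the set of real $z$ with $|P(z)|\leq2$ has length at most 4. By rescaling, the set with $|P(z)|\leq2r^n$ has length at most $4r$. It follows that the set where $\|U^\pm\|^2>x$ has length at most $4\lambda x^{-1/(2n)}$, for $0<x<1$. Hence
\begin{equation}
\int_{-\delta}^{\delta}dz\,\|U^\pm\|^2\leq\int_0^1dx\,4\lambda\,x^{-1/(2n)}=\frac{8n}{2n-1}\,\lambda\,.
\end{equation}
Multiplying by $2M/(1-\delta)^2$ and by $2/(\pi\gamma_{\min})$, as required by Eq.~(\ref{Sdef}), we obtain Eq.~(\ref{b2}).

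\section{Light mass and signal of the chain}
\label{aB}

Let $e_a$ be the standard basis vectors. Define the reflection $Re_a=e_{n+1-a}$ and the shift $D=\sum_{a<n}e_ae_{a+1}^T$. The singlet mass matrix in Eq.~(\ref{chain}) is
\begin{equation}
\mathcal M=CR=RC^T\,,\qquad C=M+\mu D\,.
\end{equation}
Since $Ce_1=Me_1$, the total mixing is $m_D^2\|\mathcal M^{-1}e_1\|^2=m_D^2/M^2$. To leading order in the mixing,
\begin{equation}
F_{\ell\ell}(s)=m_D^2\,e_1^T\mathcal M\,x=m_D^2\,(Mx_n+\mu x_{n-1})\,,\qquad
x=(s-\mathcal M^2)^{-1}e_1\,.
\end{equation}
The matrix $\mathcal M^2=CC^T$ is tridiagonal, with off-diagonal entries $\mu M$ and last diagonal entry $M^2$. The last row of the equation for $x$ is $(s-M^2)x_n=\mu Mx_{n-1}$, so $F_{\ell\ell}=m_D^2\,s\,x_n/M$. Cramer's rule gives $x_n=(\mu M)^{n-1}/\prod_j(s-m_j^2)$, and Eq.~(\ref{Fchain}) follows.

We also have $\prod_jm_j=\det C=M^n$. The convexity of $\ln(Q^2+e^t)$ in $t$ then implies $\prod_j(Q^2+m_j^2)\geq(Q^2+M^2)^n$. With $w\leq\kappa/Q^2$,
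\begin{equation}
\mb\leq\kappa\,\Omega M(\mu M)^{n-1}\int_0^\infty\frac{dQ^2}{(Q^2+M^2)^n}\,,
\end{equation}
which is Eq.~(\ref{mchain}).

We next need the matrix $H$ of Eq.~(\ref{H}). The rest-frame Hamiltonian acts on the Weyl fields and their conjugates, and its off-diagonal blocks are the full neutrino mass matrix. For $\mu=m_D=0$ the states of energy $M$ are $|a\rangle=(e_a,Re_a)/\sqrt2$. To first order in $\mu$ the Hamiltonian on this space is $(C+C^T)/2$.

The Dirac mass couples $|1\rangle$ and $|n\rangle$ to the two massless states of opposite lepton number, each with strength $m_D/\sqrt2$. This shifts both end sites by $m_D^2/2M=\Delta$. It also identifies the vectors $u_\ell$ and $u_{\bar\ell}$, in this basis, as $\sqrt\Omega\,|1\rangle$ and $\sqrt\Omega\,|n\rangle$. Therefore
\begin{equation}
H=M+\frac\mu2(D+D^T)+\Big(\Delta-\frac i2\Gamma\Big)\Pi\,,\qquad
\Pi=|1\rangle\langle1|+|n\rangle\langle n|\,.
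\end{equation}
The omitted terms are smaller than $H-M$ by a factor $\mu/M$ or $\Omega$. The rest of the calculation is exact.

No eigenvector of the Hermitian part of $H$ vanishes on site 1, so all modes decay. Since $H$ commutes with $R$, we have $S^+=S^-=S$. We apply Eq.~(\ref{lyap}) with $G=\Gamma\Pi$ and with $B$ rescaled to $|1\rangle\langle1|-|n\rangle\langle n|$. Reflection symmetry gives $R\rho R=-\rho$. Equation~(\ref{p}) and the sum rule $p_{\ell\ell}+S=2\Omega$ then give
\begin{equation}
\rho_{11}=-\rho_{nn}=\frac d\Gamma\,,\qquad
\rho_{n-1,n}=-\rho_{12}^*\,,\qquad d\equiv1-\frac S\Omega\,.
\end{equation}
For $n\geq3$ we use three consequences of Eq.~(\ref{lyap}). Its $(1,1)$ entry is
\begin{equation}
\mu\,\mathrm{Im}\,\rho_{12}=1-d\,.
\label{e1}
\end{equation}
In the sum of its $(a,a+1)$ entries the hopping terms telescope, leaving
\begin{equation*}
0=\frac{i\mu}2(\rho_{nn}-\rho_{11})+\Big(\frac\Gamma2+i\Delta\Big)\rho_{12}
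+\Big(\frac\Gamma2-i\Delta\Big)\rho_{n-1,n}\,,
\end{equation*}
that is,
\begin{equation}
\frac{\mu d}\Gamma=\mathrm{Im}\left[(\Gamma+2i\Delta)\rho_{12}\right].
\label{e2}
\end{equation}
Finally, the trace identity reads $d/\Gamma=\Gamma\sum_a|\rho_{1a}|^2$. Keeping the terms $a=1,2$,
\begin{equation}
\Gamma^2|\rho_{12}|^2\leq d(1-d)\,.
\label{e3}
\end{equation}
Equations~(\ref{e2}) and (\ref{e3}) imply $\mu^2d\leq(\Gamma^2+4\Delta^2)(1-d)$, which is Eq.~(\ref{Schain}). For $\Delta=0$, Eqs.~(\ref{e1}) and (\ref{e2}) give $\mu^2d=\Gamma^2(1-d)$, so equality holds. For $n=2$ we have $\Pi=1$ and $\Delta$ is an overall shift. Equations~(\ref{e1}) and (\ref{e2}) then hold with $\Delta=0$, and Eq.~(\ref{Schain}) follows again.

\end{document}
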